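\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Survival probability of symmetric stable processes]{On the Survival Probability and the First Eigenfunction of the Symmetric Stable Process in an Open Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the survival probability $\P_x(\tau_D>t)$ of the symmetric $\alpha$-stable process is superharmonic in $x$ for every $t>0$, every $\alpha\in(0,2)$ and every open set $D\subseteq\R^d$. The known superharmonicity of the first eigenfunction is the limiting case $t\to\infty$. The result holds for every subordinate Brownian motion whose subordinator has a log-convex L\'evy density. We also show that the first eigenfunction of a bounded convex domain can have nonconvex superlevel sets if $d\geq3$, or if $d=2$ and $\alpha\geq1$.
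\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Fix $d\geq1$ and $0<\alpha<2$. The symmetric $\alpha$-stable process is the L\'evy process $X_t$ in $\R^d$ with $\E_0e^{i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$. It can be realized as $X_t=B_{S_t}$, where $B$ is Brownian motion with generator $\Delta$ and $S$ is an independent $\alpha/2$-stable subordinator.

The shape of the first Dirichlet eigenfunction $\varphi_1$ of this process has been studied for over twenty years, with the log-concavity theorem of Brascamp and Lieb \cite{BraLie} as a model. Ba\~nuelos and Kulczycki \cite{BanKul} showed that $\varphi_1$ is superharmonic when $\alpha=1$. Ba\~nuelos and DeBlassie \cite[Theorem 1.1]{BanDeb} treated $\alpha=2/m$, with $m>2$ an integer, in bounded Lipschitz domains; see also Ka{\ss}mann and Silvestre \cite{KasSil}, and Abatangelo and Jarohs \cite{AbaJar} for $\alpha>1$ in balls. Recently De Nitti, Fern\'andez-Real, Grube and Prasad \cite{DFGP} proved that $-\Delta\varphi_1>\lambda_1^{2/\alpha}\varphi_1$ for all $\alpha$ and all open sets having a ground state, and extended the result to complete Bernstein functions of $-\Delta$. They also showed that $\varphi_1$ is not log-concave in thin ellipsoids, answering a question from \cite{BanKulMen}.

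The eigenfunction is the large time profile of the survival probability, about whose shape much less is known. For Brownian motion the survival probability is superharmonic simply because it solves the heat equation and decreases in time. For the stable process in $(-1,1)$ it is known to be concave on $(-\frac12,\frac12)$, by Ba\~nuelos, Kulczycki and M\'endez-Hern\'andez \cite{BanKulMen}; Kulczycki \cite{Kul} extended this to unimodal L\'evy processes. In this paper we show that it is superharmonic at all times in all of $D$, whatever the open set $D$.

To state the results, let $\tau_D=\inf\{t\geq0:X_t\notin D\}$ and $P^D_tf(x)=\E_x[f(X_t);\tau_D>t]$. If $D$ has finite volume, then the generator of $P_t^D$ has a simple top eigenvalue $-\lambda_1<0$, with an $L^2$-normalized eigenfunction $\varphi_1$ that is positive, bounded and continuous in $D$, and
\begin{equation}\label{eq1.1}
e^{\lambda_1t}\,\P_x(\tau_D>t)\to\varphi_1(x)\int_D\varphi_1\quad\text{as $t\to\infty$, uniformly in $x\in D$.}
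\end{equation}

\begin{thm}\label{thm1.1}
Let $d\geq1$ and $0<\alpha<2$, and let $D\subseteq\R^d$ be any open set. For every $t>0$ the function $x\mapsto\P_x(\tau_D>t)$ is superharmonic in $D$.
\end{thm}

By \eqref{eq1.1}, this contains the theorem of Ba\~nuelos and DeBlassie and its extension to all $\alpha$. Integration in $t$ shows that all moments $\E_x\tau_D^p$, $p>0$, are superharmonic when $|D|<\infty$. For $d=1$ the survival probability is concave on the whole interval, and, taking a half-line, $\sup_{s\leq t}X_s$ has a nonincreasing density.

Theorem \ref{thm1.1} is the case $\kappa=0$, $\nu(z)=cz^{-1-\alpha/2}$ of part (a) of the next result. There $\lambda_1$ is defined by $\|P_t^D\|_{L^2\to L^2}=e^{-\lambda_1t}$, and differential inequalities are meant in the sense of distributions.

\begin{thm}\label{thm1.2}
Let $X_t=B_{S_t}$, where $S$ is a subordinator independent of $B$ with Laplace exponent
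\begin{equation}\label{eq1.2}
\psi(\xi)=\kappa\xi+\int_0^\infty(1-e^{-\xi z})\,\nu(z)\,dz,\qquad\kappa\geq0,\quad\nu>0,\quad\log\nu\text{ convex}.
\end{equation}
Let $D\subseteq\R^d$ be open.
\begin{enumerate}
\item[(a)] For every $t>0$, $\P_x(\tau_D>t)$ is superharmonic in $D$.
\item[(b)] If $|D|<\infty$, $\mu>0$ and $\psi(\mu)<\lambda_1$, then $v(x)=\E_xe^{\psi(\mu)\tau_D}$ satisfies $-\Delta v\geq\mu v$ in $D$.
\item[(c)] If $|D|<\infty$, $\psi$ is unbounded, and $\lambda_1$ is a simple eigenvalue with eigenfunction $\varphi_1\geq0$, then $-\Delta\varphi_1\geq\psi^{-1}(\lambda_1)\varphi_1$ in $D$.
\end{enumerate}
\end{thm}

\begin{remark}
Completely monotone densities are log-convex, so \eqref{eq1.2} covers the non-affine complete Bernstein functions with $\psi(0)=0$. It covers more, for instance $\nu(z)=\max(z^{-3/2},z^{-5/4})$. For complete Bernstein functions, (c) is due to \cite{DFGP}, where it is proved by factoring the symbol in the stationary equation. We do not recover the strictness or the higher order inequalities of that paper. Our proof rests instead on a monotonicity property of hitting probabilities of subordinators, Lemma \ref{lem3.2}. Without the time constraint, that property is a form of Brown's comparison of renewal processes with decreasing failure rate \cite{Bro}. The new point is that it survives a bound on the number of steps.
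\end{remark}

\begin{remark}
Some assumption on $S$ is needed. Let $S$ be a Poisson process of rate $1$, let $D=\R\setminus[-\frac14,\frac14]$, and let $g$ be the density of $B_1$. Then $\P_x(\tau_D\leq t)=t\,(g*1_{D^c})(x)+O(t^2)$ in $D$, and $g*1_{D^c}$ is strictly concave on $(\frac14,1)$. So (a) fails for small $t$.
\end{remark}

Liu, Shi and Zhang \cite{LiuShiZha} have shown that $(\E_x\tau_D)^{1/\alpha}$ is concave for the stable process in a bounded convex domain. In spite of the counterexample to log-concavity in \cite{DFGP}, one might therefore expect $\varphi_1$ to retain at least convex superlevel sets. This is false as well.

\begin{thm}\label{thm1.3}
Let $X$ be the symmetric $\alpha$-stable process, where either $d\geq3$ and $0<\alpha<2$, or $d=2$ and $1\leq\alpha<2$. For all large $L$, the first eigenfunction of the convex domain
\[
D_L=\{(r,y)\in\R\times\R^{d-1}:\ |r|/L+|y|<1\}
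\]
has a nonconvex superlevel set. By \eqref{eq1.1}, so does $\P_x(\tau_{D_L}>t)$ for all large $t$.
\end{thm}

\begin{remark}
The idea of setting concentration in a thin domain against the polynomial tail created by long jumps appears in \cite[Proposition 1.7]{DFGP}. A polynomial tail is compatible with convex level sets, however. What we use is the abruptness of the transition to that tail, which requires upper and lower bounds that match up to constants. We do not know whether the superlevel sets of $\varphi_1$ can be nonconvex in a convex domain when $d=2$ and $\alpha<1$.
\end{remark}

\section{Preliminaries}\label{sec2}

This section lists the standard facts used later. If $f>0$ is log-convex on $(0,\infty)$ and integrable at infinity, then $f$ is nonincreasing, and so for each $z>0$,
\begin{equation}\label{eq2.1}
s\mapsto f(s+z)/f(s)\quad\text{is nondecreasing with values in $(0,1]$.}
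\end{equation}
Sums and products of log-convex functions are log-convex.

\begin{lem}\label{lem2.1}
Let $Y$ be a L\'evy process, $A$ a closed set and $t<\infty$. The events $\{Y_s\notin A\text{ for all }s\leq t\}$ and $\{\inf_{s\leq t}\dist(Y_s,A)>0\}$ coincide almost surely.
\end{lem}
\begin{proof}
If the infimum is zero, the times $T_k=\inf\{s:\dist(Y_s,A)<1/k\}$ increase to some $T\leq t$. By quasi-left-continuity, $Y_T=\lim Y_{T_k}\in A$ almost surely on this event.
\end{proof}

Let $\sigma_D$ be the exit time of $B$ from $D$, and let $Q_hf(x)=\E_x[f(B_h);\sigma_D>h]$. A bounded, lower semicontinuous $w\geq0$ with $Q_hw\leq w$ in $D$ for all $h>0$ is excessive for killed Brownian motion, and hence superharmonic in $D$; see \cite{Doo}.

The remaining facts concern the stable process. Put $\gamma=d+\alpha$, and write $\asymp$ for comparability up to constants.

\begin{enumerate}
\item[(i)] The density $p$ of $X_1-X_0$ satisfies $p(z)\asymp(1+|z|)^{-\gamma}$. The transition density of the process killed outside a half-space $H$ satisfies (see \cite{BogGrz})
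\begin{equation}\label{eq2.2}
p_H(1,x,z)\leq C\dist(x,H^c)^{\alpha/2}\,p(x-z).
\end{equation}
\item[(ii)] For a ball $V=B(x,\delta)$, the Green function $G_V(x,z)$ is bounded below by a positive constant on $|z-x|\leq\delta/2$. The $\P_x$-density of $X_{\tau_V}$ is at least $c\,\delta^\alpha|z-x|^{-\gamma}$ on $|z-x|>\delta$. Both statements follow from the explicit formulas in \cite{Bog}.
\item[(iii)] In a bounded convex domain $D$, the form of $P_t^D$ is
\[
\EE(v)=\EE(v,v)=(2\pi)^{-d}\int|\xi|^\alpha|\widehat v(\xi)|^2\,d\xi=c_{d,\alpha}\iint\frac{(v(x)-v(x'))^2}{|x-x'|^\gamma}\,dx\,dx',
\]
defined on the space $\mathcal F$ of functions in $H^{\alpha/2}(\R^d)$ that vanish a.e.\ off $D$.
\end{enumerate}
We also use the elementary identity behind the ground state representation (see \cite{FraSei}):
\begin{equation}\label{eq2.3}
(\chi u-\chi'u')^2=(\chi^2u-\chi'^2u')(u-u')+uu'(\chi-\chi')^2.
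\end{equation}

\section{Proof of Theorems \ref{thm1.1} and \ref{thm1.2}}\label{sec3}

We will freeze the Brownian path and ask whether the subordinator meets the set of times which that path spends outside $D$. The two lemmas below, proved in Section \ref{sec5}, say that starting closer to such a set can only make it easier to hit.

\begin{lem}\label{lem3.1}
Let $Z_n$ be a random walk started at $0$ whose steps have a positive log-convex density on $(0,\infty)$, and let $A\subseteq\R$ be a Borel set. For each $n\geq0$, the function
\[
w_n(x)=\P(x+Z_k\notin A\text{ for }1\leq k\leq n)
\]
is nonincreasing on $(-\infty,\inf A)$.
\end{lem}

\begin{lem}\label{lem3.2}
Let $S$ satisfy \eqref{eq1.2}, let $A\subseteq\R$ be closed, and let $0<t\leq\infty$. Then
\[
x\mapsto\P(x+S_s\notin A\text{ for all finite }s\leq t)
\]
is nonincreasing on $(-\infty,\inf A)$.
\end{lem}

Granting these, let $A=\{z\geq0:B_z\notin D\}$. This is a closed set, it is independent of $S$, and $\inf A=\sigma_D$.

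\medskip\noindent{\bf Part (a).}
Put $w(x)=\P_x(\tau_D>t)=\P_x(S_s\notin A\text{ for all }s\leq t)$. Use the Markov property of $B$ at time $h$, and then Lemma \ref{lem3.2} conditionally on $B$. For $x\in D$ this gives
\begin{align*}
Q_hw(x)&=\P_x(\sigma_D>h,\ h+S_s\notin A\text{ for all }s\leq t)\\
&\leq\P_x(\sigma_D>h,\ S_s\notin A\text{ for all }s\leq t)\leq w(x).
\end{align*}
By Lemma \ref{lem2.1}, $w(x)=\P_0(\inf_{s\leq t}\dist(x+X_s,D^c)>0)$, which is lower semicontinuous in $x$ by Fatou's lemma. Thus $w$ is superharmonic. This proves (a) and Theorem \ref{thm1.1}.

\medskip\noindent{\bf Part (b).}
Write $\theta=\psi(\mu)$. Since $\theta<\lambda_1$,
\begin{equation}\label{eq3.1}
v=1+\theta\int_0^\infty e^{\theta t}P_t^D1\,dt\in L^2(D).
\end{equation}
Let $\widetilde\P$ be the Esscher transform of the law of $S$, with density $e^{\theta s-\mu S_s}$ on the $\sigma$-field of $S$ up to time $s$. The law of $B$ is left unchanged. Under $\widetilde\P$, the subordinator has drift $\kappa$ and L\'evy density $e^{-\mu z}\nu(z)$, so it still satisfies \eqref{eq1.2}.

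For $h\geq0$, set $T_h=\inf\{s:h+S_s\in A\}$ and $Y_h=h+S_{T_h}$. Under both measures $T_h<\infty$ almost surely, because $S_s\to\infty$ and the conditional probability of $B_{h+S_s}\in D$ given $S$ is at most $|D|(4\pi S_s)^{-d/2}$.

Now condition on a path $B$ with $\sigma_D>h$. We have $Y_h>z$ if and only if $h+S$ never visits $A\cap[0,z]$. Lemma \ref{lem3.2} with $t=\infty$ therefore gives $\widetilde\P(Y_h>z\mid B)\leq\widetilde\P(Y_0>z\mid B)$ for all $z$. Changing measure at the stopping times $T_h$ and $T_0$,
\[
e^{\mu h}\,\E[e^{\theta T_h}\mid B]=\widetilde\E[e^{\mu Y_h}\mid B]\leq\widetilde\E[e^{\mu Y_0}\mid B]=\E[e^{\theta T_0}\mid B].
\]
Since $T_0=\tau_D$, integration over $\{\sigma_D>h\}$ yields $e^{\mu h}Q_hv\leq v$. For $0\leq\zeta\in C_c^\infty(D)$, the symmetry of $Q_h$ gives $\int v\,(e^{\mu h}Q_h\zeta-\zeta)\leq0$. As $h\to0^+$, $(Q_h\zeta-\zeta)/h\to\Delta\zeta$ in $L^2(D)$. Hence $\int v\,(\Delta\zeta+\mu\zeta)\leq0$, which is (b).

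\medskip\noindent{\bf Part (c).}
By \eqref{eq3.1} and the spectral theorem, $(\lambda_1-\theta)v\to\lambda_1\varphi_1\int_D\varphi_1$ in $L^2(D)$ as $\theta\uparrow\lambda_1$, where $\|\varphi_1\|_2=1$. Multiply (b) by $\lambda_1-\theta$ and pass to the limit.\hfill$\square$

\section{Proof of Theorem \ref{thm1.3}}\label{sec4}

The hypothesis says that $d\geq2$ and $\gamma=d+\alpha\geq3$. Write $D=D_L$ and $\lambda=\lambda_1$. Let $u$ be the first eigenfunction, extended by zero and normalized by $u(0)=1$, and put $a(r)=u(r,0)$.

Assume, for a contradiction, that all superlevel sets of $u$ are convex along some sequence $L\to\infty$. Everything below refers to large $L$ in this sequence. Since $u$ is even in $r$ and in $y$, the assumption implies that
\begin{equation}\label{eq4.1}
u(r,y)\text{ is nonincreasing in }|r|,\qquad u(r,y)\leq a(r)\leq1.
\end{equation}
Set $\Lambda=1$ if $\gamma>3$ and $\Lambda=\log L$ if $\gamma=3$, and define
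\[
\ell=(L\Lambda)^{1/3},\qquad J(r)=L\ell\,r^{-\gamma-1}.
\]
Here $\ell$ is the length on which $u$ concentrates, and $J(r)$ is the size of the tail produced by one long jump. Note that
\begin{equation}\label{eq4.2}
J(\ell)=\ell^{3-\gamma}/\Lambda\to0.
\end{equation}
Positive constants $c$ and $C$ depend only on $d$ and $\alpha$, unless a subscript indicates otherwise. We need three estimates, which are proved in Section \ref{sec5}.

\begin{lem}\label{lem4.1}
If $|r|\leq L/2$ and $|y|<1$, then $u(r,y)\leq C(1-|y|)^{\alpha/2}a(r)$. If $|r-r'|\leq1$ and $\dist((r',y),D^c)\geq\delta>0$, then $u(r',y)\geq c_\delta\,a(r)$.
\end{lem}

\begin{lem}\label{lem4.2}
For each fixed $K\geq1$ we have $a(K\ell)\geq c_K$ for large $L$. Moreover, $a(r)\geq cJ(r)$ for $\ell\leq r\leq L/8$.
\end{lem}

\begin{lem}\label{lem4.3}
There is $K_0=K_0(d,\alpha)\geq1$ such that for $K_0\ell\leq\rho\leq L/4$ and $0<\ep\leq1/4$,
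\[
a((1+\ep)\rho)^2\leq Ca(\rho)\Big[\ep^{-2}(\ell/\rho)^3\,a((1-\ep)\rho)+\big(1+\ep^{-\gamma}(\ell/\rho)^{1/2}\big)J(\rho)\Big].
\]
\end{lem}

\noindent{\bf Step 1: the transition point.}
We claim that there is $M_0=M_0(d,\alpha)\geq1$ such that, for each fixed $M\geq M_0$ and large $L$, there is $r_*$ with
\begin{equation}\label{eq4.3}
a(r_*)=MJ(r_*),\qquad r_*\leq L^{1/2},\qquad r_*/\ell\to\infty.
\end{equation}
Suppose that $a>MJ$ on $[\ell,L^{1/2}]$. For $K\geq K_0$ and $K\ell\leq s\leq L^{1/2}$, Lemma \ref{lem4.3} with $\ep=1/4$ and $\rho=4s/3$ gives
\[
a(5s/3)^2\leq C(K^{-3}+M^{-1})\,a(s)^2.
\]
Choose $K$ and $M_0$ so that this implies $a(5s/3)\leq(3/5)^{7\gamma}a(s)$. Iterating from $s=K\ell$,
\[
a(L^{1/2})\leq\Big(\frac{5K\ell}{3L^{1/2}}\Big)^{7\gamma}\leq L^{-\gamma}<J(L^{1/2})
\]
for large $L$, a contradiction. So there is a smallest $r_*\in[\ell,L^{1/2}]$ with $a(r_*)\leq MJ(r_*)$. By Lemma \ref{lem4.2} and \eqref{eq4.2}, $a/J\to\infty$ uniformly on $[\ell,K\ell]$ for every fixed $K$. This and the continuity of $a$ give \eqref{eq4.3}.

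\medskip\noindent{\bf Step 2: the drop after $r_*$.}
For $\sigma\geq1$ let
\[
\beta(\sigma)=\limsup_{L\to\infty}\frac{a(\sigma r_*)}{J(r_*)}.
\]
This function is nonincreasing and at most $M$. Apply Lemma \ref{lem4.3} with $\rho=r_*/(1-\ep)$. Since $\ell/\rho\to0$, we obtain
\[
\beta\Big(\frac{1+\ep}{1-\ep}\Big)^2\leq C\beta\Big(\frac1{1-\ep}\Big),
\]
where $C$ depends on neither $\ep$ nor $M$. Letting $\ep\to0^+$ gives $\beta(1+)^2\leq C\beta(1+)$. Thus, although $\beta(1)=M$,
\begin{equation}\label{eq4.4}
\beta(\sigma)\leq C\quad\text{for all }\sigma>1,\quad\text{with $C$ independent of $M$.}
\end{equation}

\medskip\noindent{\bf Step 3: three collinear points.}
Fix a unit vector $e\in\R^{d-1}$ and $0<\delta<1/2$, and put
\[
x_0=(r_*,(1-\delta)e),\qquad x_1=(2r_*,0),\qquad x_\delta=(1-\delta)x_0+\delta x_1=((1+\delta)r_*,(1-\delta)^2e).
\]
For large $L$ we have $\dist(x_0,D^c)\geq\delta/2$, so Lemma \ref{lem4.1} gives $u(x_0)\geq c_{\delta/2}MJ(r_*)$. Take $M\geq\max(M_0,1/c_{\delta/2})$. Then by Lemma \ref{lem4.2},
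\[
\min(u(x_0),u(x_1))\geq cJ(r_*).
\]
On the other hand, Lemma \ref{lem4.1} and \eqref{eq4.4} give, for large $L$,
\[
u(x_\delta)\leq C\delta^{\alpha/2}a((1+\delta)r_*)\leq C\delta^{\alpha/2}J(r_*).
\]
In the last two displays $c$ and $C$ do not depend on $\delta$ or $M$. Choosing first $\delta$ small, then $M$, and then $L$ large, we get $u(x_\delta)<\min(u(x_0),u(x_1))$. This contradicts the convexity of the superlevel sets.\hfill$\square$

\section{Proof of Lemmas \ref{lem3.1}--\ref{lem3.2} and \ref{lem4.1}--\ref{lem4.3}}\label{sec5}

\noindent{\bf Proof of Lemma \ref{lem3.1}.}
Let $f$ be the step density and $F(c)=\int_0^cf$. Put $y_n=1_{A^c}w_n$, so that
\[
w_0=1,\qquad w_{n+1}(x)=\int_0^\infty f(z)\,y_n(x+z)\,dz.
\]
We prove by induction on $n$ that
\begin{equation}\label{eq5.1}
\int_0^cf(z)\,y_n(x+z)\,dz\leq F(c)\,w_n(x)\quad\text{for all }x\in\R,\ c>0.
\end{equation}
For $n=0$ this holds because $y_0\leq1$. Assume it for $n$. It then holds also for $c=\infty$. A bounded, nonnegative, nonincreasing function on $(0,\infty)$ is a.e.\ equal to a mixture of the indicators $1_{(0,c)}$, $0<c\leq\infty$. Therefore
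\begin{equation}\label{eq5.2}
\int_0^\infty g(s)\,y_n(x+s)\,ds\leq w_n(x)\int_0^\infty g(s)\,ds
\end{equation}
for all $x$, whenever $g/f$ is bounded, nonnegative and nonincreasing.

Fix $x\in\R$ and $0<z<c$, and take
\[
g(s)=f(s)-1_{\{s>c-z\}}f(s+z).
\]
By \eqref{eq2.1}, $g/f$ is nonincreasing with values in $[0,1]$. Also $\int g=1-\int_c^\infty f=F(c)$. Thus \eqref{eq5.2}, applied at the point $x+z$, reads
\[
w_{n+1}(x+z)\leq F(c)\,w_n(x+z)+R,\qquad R=\int_c^\infty f(s)\,y_n(x+s)\,ds.
\]
Note that $R\geq0$ does not depend on $z$. Multiplying by $1_{A^c}(x+z)$ gives $y_{n+1}(x+z)\leq F(c)\,y_n(x+z)+R$. Integrating against $f(z)\,dz$ over $(0,c)$,
\[
\int_0^cf(z)\,y_{n+1}(x+z)\,dz\leq F(c)\Big(\int_0^cf(z)\,y_n(x+z)\,dz+R\Big)=F(c)\,w_{n+1}(x).
\]
This completes the induction.

Each $w_n$ is continuous, being either constant or the convolution of an integrable function with a bounded one. Suppose that $x<x'<\inf A$ and $w_n(x)<w_n(x')$. Let $x''$ be the last point of $[x,x']$ at which $w_n\leq w_n(x)$. Then $x''<x'$, and $y_n=w_n>w_n(x'')$ on $(x'',x']$. This contradicts \eqref{eq5.1} at $x''$ with $c=x'-x''$.\hfill$\square$

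\bigskip\noindent{\bf Proof of Lemma \ref{lem3.2}.}
We may assume $A\neq\emptyset$, and it suffices to treat $t<\infty$. If $S$ is a compound Poisson process, the assertion follows from Lemma \ref{lem3.1} by conditioning on the number of jumps in $[0,t]$.

In general, let
\[
S^\ep_s=\sum_{r\leq s}(S_r-S_{r-}-\ep)^++N^\ep_s,
\]
where $N^\ep$ is an independent compound Poisson process with L\'evy density $\kappa\ep^{-2}e^{-z/\ep}$. Then $S^\ep$ is compound Poisson with the log-convex L\'evy density $\nu(z+\ep)+\kappa\ep^{-2}e^{-z/\ep}$. The variable $N^\ep_s$ has mean $\kappa s$ and variance $2\kappa\ep s$, and $\sum_{r\leq t}\min(S_r-S_{r-},\ep)\to0$ almost surely. By Doob's inequality, it follows that $\sup_{s\leq t}|S_s^\ep-S_s|\to0$ in probability.

Let $m(x)=\inf_{s\leq t}\dist(x+S_s,A)$, and define $m^\ep(x)$ in the same way from $S^\ep$. Then $m^\ep(x)\to m(x)$ in probability. Fix $x<x'<\inf A$ and $0<\delta<\inf A-x'$. The compound Poisson case, applied to the closed $\delta$-neighborhood of $A$, gives
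\[
\P(m(x')>\delta)\leq\liminf_{\ep\to0}\P(m^\ep(x')>\delta)\leq\limsup_{\ep\to0}\P(m^\ep(x)>\delta)\leq\P(m(x)\geq\delta).
\]
Let $\delta\to0^+$ and use Lemma \ref{lem2.1}.\hfill$\square$

\bigskip
For the rest of the section we use the notation of Section \ref{sec4}. Let $(\lambda_*,\phi)$ be the first eigenpair of the $\alpha$-stable process in the unit ball of $\R^{d-1}$. Fix $\eta\in C_c^\infty(-2,2)$ with $0\leq\eta\leq1$ and $\eta=1$ on $[-1,1]$. For $\ell\leq\rho\leq L/4$, define $\zeta_\rho\in\mathcal F$ by
\[
\zeta_\rho(r,y)=\eta(r/\rho)\,\phi_h(y),\qquad\phi_h(y)=\phi(y/h),\qquad h=1-2\rho/L\geq\tfrac12.
\]
The proofs of Lemmas \ref{lem4.1}--\ref{lem4.3} depend on the following energy bounds.

\begin{lem}\label{lem5.1}
For $v\in\mathcal F$ and $\ell\leq\rho\leq L/4$,
\[
\EE(v)\geq\lambda_*\int(1+\alpha|r|/L)\,v^2,\qquad\EE(\zeta_\rho)-\lambda_*\|\zeta_\rho\|_2^2\leq C\rho^2/L.
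\]
Consequently $\lambda_*\leq\lambda\leq\lambda_*+C\ell/L$.
\end{lem}
\begin{proof}
Write $\xi=(\xi_1,\xi')$. Since $|\xi|\geq|\xi'|$, $\EE(v)$ is at least the integral over $r$ of the $(d-1)$-dimensional energy of $v(r,\cdot)$. By scaling, that energy is at least $\lambda_*(1-|r|/L)^{-\alpha}\|v(r,\cdot)\|_2^2$. This gives the first inequality.

For the second, we have $|\xi|^\alpha-|\xi'|^\alpha\leq\min(|\xi_1|^\alpha,\xi_1^2|\xi'|^{\alpha-2})$, and $\widehat{\phi_h}$ is bounded in $L^\infty\cap L^2$. The function $|\xi'|^{\alpha-2}$ is locally integrable on $\R^{d-1}$ when $\gamma>3$, and equals $1/|\xi'|$ on $\R$ when $\gamma=3$. Hence
\[
\int(|\xi|^\alpha-|\xi'|^\alpha)\,|\widehat{\phi_h}(\xi')|^2\,d\xi'\leq
\begin{cases}C\xi_1^2,&\gamma>3,\\ C\xi_1^2\log(e+1/|\xi_1|),&\gamma=3.\end{cases}
\]
Integration against $\rho^2|\widehat\eta(\rho\xi_1)|^2\,d\xi_1$ yields
\[
\EE(\zeta_\rho)\leq\lambda_*h^{-\alpha}\|\zeta_\rho\|_2^2+C\Lambda/\rho.
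\]
Now use $\|\zeta_\rho\|_2^2\asymp\rho$, $h^{-\alpha}-1\leq C\rho/L$ and $\Lambda/\rho\leq\rho^2/L$. The upper bound for $\lambda$ follows by taking $\rho=\ell$.
\end{proof}

\noindent{\bf Proof of Lemma \ref{lem4.1}.}
Let $U=p*u$. By (i) of Section \ref{sec2}, $U(x)\leq CU(x')$ when $|x-x'|\leq2$. For $|y|<1$, the domain $D$ lies in a half-space whose boundary is at distance $1-|y|$ from $(r,y)$. Since $u=e^\lambda P_1^Du$ and $\lambda\leq C$, \eqref{eq2.2} gives
\begin{equation}\label{eq5.3}
u(r,y)\leq C(1-|y|)^{\alpha/2}\,U(r,y).
\end{equation}
Next, the strong Markov property shows that for any ball $V\subseteq D$ containing $x$,
\[
u(x)=\E_xu(X_{\tau_V})+\lambda\int_VG_V(x,z)\,u(z)\,dz.
\]
Suppose $\dist(x,D^c)\geq\delta$. Keep the first term for $V=B(x,\delta/2)$ and the second for $V=B(x,\delta)$. By (ii) of Section \ref{sec2} and $\lambda\geq\lambda_*$, adding the two bounds gives
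\begin{equation}\label{eq5.4}
u(x)\geq c_\delta\,U(x).
\end{equation}
The first assertion follows from \eqref{eq5.3} at $(r,y)$ and \eqref{eq5.4} at $(r,0)$. The second follows from \eqref{eq5.3} at $(r,0)$ and \eqref{eq5.4} at $(r',y)$.\hfill$\square$

\bigskip\noindent{\bf Proof of Lemma \ref{lem4.2}.}
Let $\ell\leq\rho\leq L/4$ and $\zeta=\zeta_\rho$. On $W=[0,\rho]\times\{|y|\leq1/4\}$ put $q=u/\zeta=u/\phi_h$. There $\zeta\asymp1$, and $q(r,y)\asymp a(r)$ by Lemma \ref{lem4.1}.

Apply \eqref{eq2.3} to the values at $x$ and $x'$ of $u+\ep$ and $\chi=\zeta/(u+\ep)$, and integrate against $c_{d,\alpha}|x-x'|^{-\gamma}$. The first term on the right contributes
\[
\EE\Big(u,\frac{\zeta^2}{u+\ep}\Big)=\lambda\int\frac{u\,\zeta^2}{u+\ep}\to\lambda\|\zeta\|_2^2\quad\text{as }\ep\to0^+.
\]
The second is nonnegative, and we keep only its integral over $W\times W$. Fatou's lemma and Lemma \ref{lem5.1} give
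\begin{equation}\label{eq5.5}
\iint_{W\times W}\Big(\frac{q(x)}{q(x')}+\frac{q(x')}{q(x)}-2\Big)\frac{dx\,dx'}{|x-x'|^\gamma}\leq\frac{C\rho^2}L.
\end{equation}
The expression in parentheses is at least $(\log q(x)-\log q(x'))^2$.

For the first assertion take $\rho=3K\ell$, $N=\lceil K\ell\rceil$ and $n_0=\lfloor\sqrt\ell\rfloor$. Let $g(n)$ be the average of $\log q$ over $[n,n+1]\times\{|y|\leq1/4\}$. By \eqref{eq4.1} and Lemma \ref{lem4.1}, $g$ is nonincreasing, $g(0)\geq-C$, and $g(N)\leq\log a(N)+C$. Jensen's inequality and \eqref{eq5.5} give
\begin{equation}\label{eq5.6}
\sum_{k=1}^{n_0}k^{-\gamma}\sum_{n=0}^{N-1}(g(n)-g(n+k))^2\leq\frac{C_K\ell^2}L=\frac{C_K\Lambda}\ell.
\end{equation}
The terms with $k=1$ and the Cauchy--Schwarz inequality show that $(g(0)-g(n_0))^2\leq C_Kn_0\Lambda/\ell\leq C_K$. For $k\leq n_0$ we also have
\[
\sum_{n=0}^{N-1}(g(n)-g(n+k))=\sum_{n=0}^{k-1}(g(n)-g(N+n))\geq k\,(g(n_0)-g(N))\geq0.
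\]
So the inner sum in \eqref{eq5.6} is at least $k^2(g(n_0)-g(N))^2/N$. Since $\sum_{k\leq n_0}k^{2-\gamma}\geq c\Lambda$, we get $g(n_0)-g(N)\leq C_K$. Altogether $g(N)\geq-C_K$, and $a(K\ell)\geq a(N)\geq c_K$.

For the second assertion take $\rho=2r$. In \eqref{eq5.5}, restrict the first coordinate of $x$ to $[r,2r]$ and that of $x'$ to $[0,\ell]$. Then $|x-x'|\leq Cr$ and $q(x)\leq Ca(r)$, while $q(x')\geq c$ by the first assertion with $K=1$. Hence
\[
r^{1-\gamma}\ell\,\Big(\frac c{a(r)}-2\Big)\leq\frac{Cr^2}L,\qquad\text{that is,}\qquad\frac c{a(r)}\leq2+\frac C{J(r)}.
\]
Since $J(r)\leq1$ by \eqref{eq4.2}, this gives $a(r)\geq cJ(r)$.\hfill$\square$

\bigskip\noindent{\bf Proof of Lemma \ref{lem4.3}.}
Let $\chi=\chi(r)$ be the symmetric tent function of height $1$ supported on $I=[\rho,(1+\ep)\rho]$. By \eqref{eq2.3} and the eigenvalue equation tested with $\chi^2u$,
\begin{equation}\label{eq5.7}
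\EE(\chi u)-\lambda\|\chi u\|_2^2=c_{d,\alpha}\iint\frac{u(x)u(x')(\chi(x)-\chi(x'))^2}{|x-x'|^\gamma}\,dx\,dx'.
\end{equation}
If $K_0$ is large, Lemmas \ref{lem5.1} and \ref{lem4.1} show that the left side is at least
\[
\frac{\lambda_*\alpha\rho-C\ell}L\,\|\chi u\|_2^2\geq c\,\frac\rho L\,|I|\,a((1+\ep)\rho)^2.
\]
By symmetry in $x,x'$ and by \eqref{eq4.1}, the right side of \eqref{eq5.7} is at most
\[
Ca(\rho)\int_I\int_{-L}^La(s)\,(\chi(r)-\chi(s))^2\,k(r-s)\,ds\,dr,
\]
where $k(z)=\min(|z|^{-1-\alpha},|z|^{-\gamma})$ comes from integrating $|x-x'|^{-\gamma}$ over $|y|,|y'|<1$. Note that $\int_{-2L}^{2L}z^2k(z)\,dz\leq C\Lambda$.

Where $|s|\geq(1-\ep)\rho$, use $a(s)\leq a((1-\ep)\rho)$ and $|\chi(r)-\chi(s)|\leq2|r-s|/(\ep\rho)$. Elsewhere, use $|\chi(r)-\chi(s)|\leq1$ and $|r-s|\geq\rho-|s|$. After cancelling $|I|$, and recalling that $L\Lambda=\ell^3$, we obtain
\begin{equation}\label{eq5.8}
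a((1+\ep)\rho)^2\leq Ca(\rho)\Big[\ep^{-2}(\ell/\rho)^3\,a((1-\ep)\rho)+\frac L\rho\int_0^{(1-\ep)\rho}\frac{a(s)\,ds}{(\rho-s)^\gamma}\Big].
\end{equation}
Take first $\ep=1/4$, and bound $a$ by $1$ on the right. Since $\gamma\geq3$, this gives $a(5\rho/4)^2\leq C(\ell/\rho)^3$. Together with $a\leq1$, it follows that $a(s)\leq C\min(1,(\ell/s)^{3/2})$ for $0<s\leq L/4$.

For general $\ep$, split the integral in \eqref{eq5.8} at $\rho/2$ and insert this bound:
\[
\int_0^{(1-\ep)\rho}\frac{a(s)\,ds}{(\rho-s)^\gamma}\leq C\ell\rho^{-\gamma}+C(\ep\rho)^{-\gamma}\,\ell\,(\ell/\rho)^{1/2}.
\]
Since $(L/\rho)\,\ell\rho^{-\gamma}=J(\rho)$, the lemma follows from \eqref{eq5.8}.\hfill$\square$

\end{document}
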